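# THE LYAPUNOV EXPONENT AND THE CONSISTENCY OF SIMULATION-BASED ESTIMATORS

Claude

*Autonomous unpublished manuscript*

This paper studies the simulated moments estimator for smooth, geometrically ergodic Markov models that need not be monotone or contractive. If the Lyapunov exponent is positive and some nondegeneracy conditions hold, the estimator breaks down. As a single parameter runs over an arbitrarily short interval, $N$ simulated periods reproduce every vector of moments in a fixed ball, with error $O(\log N/N)$. If the exponent is negative and the shocks can collapse the state space, the estimator is consistent and asymptotically normal. For nondegenerate models with nonzero exponents we deduce a converse to the theorem of Duffie and Singleton: a multistep form of their contraction condition is necessary, as well as sufficient, for the uniform law of large numbers. The results are applied to nonlinear autoregressions.

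*AMS 2020 subject classifications.* Primary 62M05, 37H15; secondary 60F15, 65C20.

*Key words and phrases.* Simulation-based estimation, uniform law of large numbers, Lyapunov exponent, random dynamical system.

## 1. Introduction.

Consider a model

$$s_n=\varphi(s_{n-1},\varepsilon_n,\theta),\qquad n\ge1,\tag{1.1}$$

with i.i.d. shocks $\varepsilon_n$. The simulated moments estimator (SME) of [6, 12] draws one sequence of shocks and runs (1.1) on it at every candidate $\theta$. It selects the parameter whose time averages are closest to those of the data. Its theory rests on a law of large numbers that is uniform in $\theta$. Duffie and Singleton [6] obtain strong consistency from a contraction hypothesis, their asymptotic unit-circle condition. Santos [17] replaces contraction by monotonicity and leaves nonmonotone systems open. One might hope that a smooth, rapidly mixing model needs neither hypothesis. We show that this hope fails for every nondegenerate chaotic model, and we locate the boundary in terms of the Lyapunov exponent $\lambda(\theta)$.

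The main result, Theorem 4.3, concerns a parameter $\theta^*$ with $\lambda(\theta^*)>0$. Fix the initial state, a short segment of parameters near $\theta^*$, and any vector $y$ close to the true moments at $\theta^*$. Almost surely, some parameter in the segment has simulated moments that converge to $y$. The number of moments is arbitrary, and the allowed distance from $y$ to the true moments does not depend on the segment. As a result, the moment equation has spurious solutions throughout a neighborhood of $\theta^*$, and the overidentification statistic tends to zero whether or not the model is true. A chaotic region can also draw *every* minimizer away from a true parameter that is stable and well identified (Theorem 4.4).

In the other direction, a negative exponent and a mild collapsing property imply contraction over several steps. This suffices for asymptotic normality (Theorems 4.5 and 4.6), without the integrability of the derivatives of simulated moments assumed in [6]. Together the two directions show that contraction is necessary for the uniform law of large numbers. Finally, restricting the search to a grid restores uniform convergence if the grid is subexponential, and fails to do so in a chaotic model if its mesh is exponentially small (Proposition 4.7).

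Several earlier works are close in spirit. McGoff and Nobel [13] fit deterministic systems to noisy data and show that positive entropy can destroy consistency. Their noise does not enter the dynamics. Gorodetski and Kleptsyn [9] find exceptional parameters for monotone families of random $SL(2,\mathbb R)$ products. Doukhan and Truquet [5] show that a positive exponent prevents synchronization in uniformly ergodic autoregressions. Wood [20] documents the erratic objective functions of chaotic models, and Piantadosi [16] fits arbitrary data with one parameter of a deterministic chaotic map. Control of time averages by successive choices appears for deterministic systems in [3]. I know of no earlier result that derives inconsistency of the SME, or the necessity of contraction, from the Lyapunov exponent for a general class of models.

The proof of Theorem 4.3 uses Yomdin's subdivision of curves [21], which was tied to Lyapunov exponents in [4]. It also uses an argument of Furstenberg and Kifer [7] and steering toward a target as in [2, 10]. The new step is a change of measure that correlates the parameter with the shocks while leaving the law of the shocks exactly unchanged. The positive results use more familiar tools: martingale approximation [8], local contraction [1, 11, 14], semi-uniform ergodic estimates [18], and the argument of Pakes and Pollard [15].

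## 2. Assumptions.

The state space $S\subset\mathbb R^k$ and the parameter space $\Theta\subset\mathbb R^l$ are compact and convex with nonempty interiors. The shocks have law $Q$ on a measurable space $E$. For $z=(s,\theta)$, let $s_n(z)$ be the solution of (1.1) with $s_0=s$, and put $z_n(z)=(s_n(z),\theta)$. The following two conditions are in force throughout.

(A.1) *Smoothness.* The map $\varphi:S\times E\times\Theta\to S$ is measurable and $C^\infty$ in $(s,\theta)$. Each partial derivative in $(s,\theta)$ is bounded on $S\times E\times\Theta$.

(A.2) *Geometric ergodicity.* There are invariant probabilities $\mu_\theta$ and constants $C$ and $\rho<1$ such that
$$|\mathbb E g(s_n(s,\theta))-\mu_\theta(g)|\le C\rho^n\operatorname{Lip}(g)$$
for all $s,\theta,n$ and all Lipschitz $g$.

In particular, $\mu_\theta$ is the only invariant probability. Let $B_n(z)$ be the derivative of $z_n$ at $z$, and fix $K\ge2$ with $\|B_1\|\le K$. Define

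$$\lambda(\theta)=\lim_n\frac1n\int\mathbb E\log\|D_ss_n(s,\theta)\|\,\mu_\theta(ds),\qquad \Lambda_n(\theta)=\max_{s\in S}\|D_ss_n(s,\theta)\|.$$

We call $\theta$ *contracting* if $\mathbb E\log\Lambda_n(\theta)<0$ for some $n$. This is a multistep form of the condition in [6]. We call $\theta$ *collapsing* if for each $\delta>0$ there is $n$ with $\mathbb P(\operatorname{diam}s_n(S,\theta)<\delta)>0$.

For $e\in\mathbb R^l$, possibly zero, put $\mathcal T_e=\mathbb R^k\times\mathbb Re$. Each $B_n$ maps $\mathcal T_e$ into itself. We call $\theta^*$ *chaotic in direction $e$* if the following three conditions hold.

(C.1) *Positive exponent.* $\lambda(\theta^*)>0$.

(C.2) *Integrability.* For some $\gamma>0$, $\mathbb E|D_s\varphi(s,\varepsilon_1,\theta)v|^{-\gamma}$ is bounded over $s\in S$, unit vectors $v$, and $\theta$ near $\theta^*$.

(C.3) *Irreducibility.* Let $W(s)\subset\mathcal T_e$ be subspaces with Borel graph, nonzero for $\mu_{\theta^*}$-a.e. $s$. If $B_1(s,\theta^*)W(s)\subset W(s_1(s,\theta^*))$ a.s. for $\mu_{\theta^*}$-a.e. $s$, then $W(s)\supset\mathbb R^k\times\{0\}$ for $\mu_{\theta^*}$-a.e. $s$.

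Condition (C.2) allows critical points. Condition (C.3) is vacuous if $k=1$ and $e=0$. If $k=1$ and $e\ne0$, it says that moving $\theta$ along $e$ is not, to first order, a mere change of coordinates in $S$.

## 3. The simulated moments estimator (SME).

### 3.1. Moments.

A *moment function* is a bounded measurable $f:(S\times\Theta)\times E\to\mathbb R^p$ that is Lipschitz in $z$, uniformly in $\varepsilon$. Lipschitz functions of $(s_{n-1},s_n)$ are included. Write $f_n(z)=f(z_{n-1}(z),\varepsilon_n)$ and

$$m_N(z)=\frac1N\sum_{n=1}^Nf_n(z),\qquad m(\theta)=\iint f(s,\theta,\varepsilon)\,Q(d\varepsilon)\,\mu_\theta(ds).$$

The cumulative response of the moments to the first $N$ shocks is

$$M_N(z)=\sum_{n\ge1}\big(\mathbb E[f_n(z)\mid\varepsilon_1,\dots,\varepsilon_N]-\mathbb Ef_n(z)\big).\tag{3.1}$$

We call $f$ *informative at $\theta^*$* if there is $n_0$ such that, for all $a\in\mathbb R^p\setminus\{0\}$ and all $s\neq s'$,

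$$\mathbb P\big(a\cdot M_{n_0}(s,\theta^*)\ne a\cdot M_{n_0}(s',\theta^*)\big)>0.$$

Thus the impulse responses must depend on the state. Some such condition is needed, since $f$ could be a function of the shock alone.

### 3.2. The SME.

The data moments $\bar y_N$ are independent of the simulated shocks and converge a.s. to a vector $\bar y$. The simulation lengths satisfy $\tau_N/N\to\tau\in(0,\infty]$. Fix $s_0\in S$. An SME is a sequence of measurable minimizers $\hat\theta_N$ over $\Theta$ of

$$G_N(\theta)=|m_{\tau_N}(s_0,\theta)-\bar y_N|^2.$$

A fixed positive definite weighting matrix can be absorbed into $f$. Some results use the usual regularity condition.

(A.3) *Identification.* The equation $m(\theta)=\bar y$ has a unique solution $\theta^0$, which is interior to $\Theta$. The function $m$ has a derivative $H$ of rank $l$ at $\theta^0$, and $\sqrt N(\bar y_N-\bar y)\Rightarrow\mathcal N(0,\Sigma_0)$.

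## 4. Main results.

We begin with two lemmas. All proofs are in Section 7.

**LEMMA 4.1** (Martingale approximation). *The function $m$ is Hölder. There are bounded functions $\psi(z)$ and $F(z,\varepsilon)$, Hölder in $z$ uniformly in $\varepsilon$, such that $\int F(z,\varepsilon)Q(d\varepsilon)=0$ and*

$$M_N(z)=\sum_{n=1}^NF(z_{n-1},\varepsilon_n),\qquad N\big(m_N(z)-m(\theta)\big)=M_N(z)+\psi(z)-\psi(z_N).\tag{4.1}$$

**LEMMA 4.2** (Uniform expansion). *Let $\theta^*$ be chaotic in direction $e$. There are $h,\gamma,C>0$, an integer $L_0$ and a neighborhood $U$ of $\theta^*$ such that*

$$\mathbb E\log|B_L(z)w|\ge hL,\qquad \mathbb E\exp\big(\gamma\,\big|\log|B_L(z)w|\big|\big)\le C^L$$

*for all multiples $L$ of $L_0$, all $z\in S\times U$ and all unit vectors $w\in\mathcal T_e$.*

The next theorem is the core of the paper.

**THEOREM 4.3** (Simulated moments can be prescribed). *Let $\theta^*$ be chaotic in direction $e$, and let $f$ be informative at $\theta^*$. There are $c>0$ and a neighborhood $U$ of $\theta^*$ with the following property. Let $J\subset S\times U$ be a nondegenerate closed segment with direction in $\mathcal T_e$, and let $|y-m(\theta^*)|\le c$. Then almost surely there is $z\in J$ with*

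$$m_N(z)=y+O(\log N/N)\qquad\text{as }N\to\infty.\tag{4.2}$$

*Moreover, there is $C_J$, not depending on $y$, such that for all $N\ge1$ and $x>0$,*

$$\mathbb P\Big(\min_{z\in J}|m_N(z)-y|>x/N\Big)\le C_JNe^{-cx}.\tag{4.3}$$

If $e\neq0$, we may keep $s_0$ fixed and let $J$ vary the parameter alone. This gives the consequences for estimation.

**THEOREM 4.4** (Inconsistency of the SME). *In Theorem 4.3, let $e\ne0$, let $\theta^*$ be interior, and take $U$ open in $\mathbb R^l$. Suppose that $|\bar y-m(\theta^*)|<c$, as happens when $\theta^*$ is the true parameter.*

(i) *For every $\theta'\in U$ there are measurable $\tilde\theta_N$ with $\tilde\theta_N\to\theta'$ and $NG_N(\tilde\theta_N)\to0$ a.s. If $p=1$, they can be chosen to form an SME with $G_N(\tilde\theta_N)=0$ for all large $N$.*

(ii) *Suppose also that (A.3) holds, that $p>l$, that $\Sigma_0$ is nonsingular, and that $\theta^0$ is contracting. Then $\theta^0$ has a neighborhood $U_0$ such that $\mathbb P(\hat\theta_N\in U_0)\to0$ for every SME.*

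Contracting models behave in the opposite way. Put $\Sigma=\iint FF^{\mathsf T}dQ\,d\mu_{\theta^0}$, with $F$ evaluated at $\theta^0$.

**THEOREM 4.5** (Asymptotic normality). *Suppose that every $\theta\in\Theta$ is contracting. Then $\max_{S\times\Theta}|m_N-m|$ tends to zero a.s. and is $O_{\mathbb P}(N^{-1/2})$. Under (A.3), every SME is strongly consistent, and*

$$\sqrt N(\hat\theta_N-\theta^0)\Rightarrow(H^{\mathsf T}H)^{-1}H^{\mathsf T}Z,\qquad NG_N(\hat\theta_N)\Rightarrow\operatorname{dist}(Z,\operatorname{range}H)^2,$$

*where $Z\sim\mathcal N(0,\Sigma_0+\Sigma/\tau)$.*

We say that the *uniform law of large numbers* holds if, for every $j\geq 1$ and every bounded measurable $g(z,\varepsilon_1,\dots,\varepsilon_j)$ that is Lipschitz in $z$ uniformly in the shocks,

$$\max_{z\in S\times\Theta}\Big|\frac1N\sum_{n=0}^{N-1}g(z_n,\varepsilon_{n+1},\dots,\varepsilon_{n+j})-\iint g\,dQ^j\,d\mu_\theta\Big|\to0\quad\text{in probability}.$$

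As in [17, Proposition 4.3], the convergence is uniform in both the parameter and the initial state.

**THEOREM 4.6** (Contraction is necessary).

(i) *A parameter $\theta$ is contracting if and only if it is collapsing and $\lambda(\theta)<0$.*

(ii) *Suppose that $L^2(Q)$ is infinite-dimensional, and that each $\theta\in\Theta$ either has $\lambda(\theta)<0$ or is chaotic in direction $0$. Then the uniform law of large numbers holds if and only if every $\theta\in\Theta$ is contracting.*

For these models there is no intermediate regime. Uniform convergence either fails or holds at the rate $N^{-1/2}$. The last result shows how finely one may search.

**PROPOSITION 4.7** (Grids). *Let $\Theta_N\subset\Theta$ be deterministic finite sets, and let $\Delta_N=\max_{\theta\in\Theta_N}|m_N(s_0,\theta)-m(\theta)|$.*

(i) *Almost surely, $\Delta_N=O\big(\sqrt{\log(N|\Theta_N|)/N}\big)$.*

(ii) *Let $\theta^*$ be interior and chaotic in a direction $e\neq0$, and let $f$ be informative at $\theta^*$. If $\Theta_N$ is $e^{-\eta N}$-dense in $\Theta$ for some $\eta>0$, then $\liminf_N\Delta_N>0$ a.s.*

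## 5. Remarks.

(i) *Monotone models.* Let $S$ be a hypercube and let $\varphi$ be increasing in $s$, as in [17]. Every path lies between the paths started from the lowest and highest corners. By (A.2), the expected difference of those two paths tends to zero. Hence every $\theta$ is collapsing, and Theorem 4.5 gives asymptotic normality whenever $\lambda<0$ on $\Theta$. The consistency theorem of [17] also covers discontinuous maps, which are not treated here.

(ii) *Estimating a chaotic model.* Assume (A.3). Minimize $G_N$ over a grid with mesh $o(N^{-1/2})$ and polynomially many points, and take $\tau_N/(N\log N)\to\infty$. The bound behind Proposition 4.7(i) makes the simulation error $o_{\mathbb P}(N^{-1/2})$ on the whole grid. The last paragraph of the proof of Theorem 4.5 then gives the same normal limit, with $\tau=\infty$, whatever the sign of $\lambda$. The breakdown in Theorem 4.4 comes from optimizing at a resolution that is exponentially fine in the simulation length.

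(iii) *What remains open.* Theorem 4.6(ii) does not cover $\lambda=0$, or positive exponents for which (C.2) or (C.3) fails. If $\lambda(\theta)<0$ and $\theta$ is not collapsing, it shows that uniformity over $S\times\Theta$ fails. It does not decide whether uniformity over $\Theta$ fails for a fixed $s_0$.

## 6. Applications.

### 6.1. Nonlinear autoregressions.

Let

$$X_n=r(X_{n-1},\theta)+\varepsilon_n,\qquad\varepsilon_n\sim\mathcal N(0,1).$$

Assume that $r$ and each of its derivatives are bounded on $\mathbb R\times\Theta$, and that $r(x,\theta)$ has a limit as $x\to+\infty$ for each $\theta$. The moments are averages of $\tilde f(X_n)$. Here $\tilde f:\mathbb R\to\mathbb R^p$ is bounded and Lipschitz, has a limit at $+\infty$, and has no nontrivial linear combination of its components that is constant.

Take $s_n=r(X_n,\theta)$ as the state. Then $S$ is an interval containing the range of $r$, and
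$$\varphi(s,\varepsilon,\theta)=r(s+\varepsilon,\theta),\qquad f(s,\theta,\varepsilon)=\tilde f(s+\varepsilon).$$
The exponent $\lambda(\theta)$ is the stationary mean of $\log|r_x(X_n,\theta)|$.

**PROPOSITION 6.1.** *Conditions (A.1) and (A.2) hold, every $\theta$ is collapsing, and $f$ is informative at every $\theta$. Suppose that $\lambda(\theta^*)>0$ and that, for some $\gamma>0$,*

$$\int|r_x(x,\theta)|^{-\gamma}e^{-x^2/4}dx\quad\text{is bounded for $\theta$ near }\theta^*.\tag{6.1}$$

*Then $\theta^*$ is chaotic in direction $0$. It is also chaotic in every direction $e$ for which $e\cdot\nabla_\theta r(\cdot,\theta^*)$ is not a constant multiple of $1-r_x(\cdot,\theta^*)$.*

The excluded directions are pure shifts of location. In this class the sign of one integral therefore settles the matter. Theorem 4.5 applies if $\lambda<0$ on $\Theta$, and Theorem 4.4 applies near a nondegenerate parameter with $\lambda>0$.

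### 6.2. An example with both regimes.

Let $r(x,\theta)=e^{-x^2}\sin\theta x$. If $|\theta|\le1/2$, then $\sup_x|r_x|<1$, so $\theta$ is contracting. If $\theta\ge1$, then

$$r_x=e^{-x^2}\sqrt{\theta^2+4x^2}\,\cos\phi(x),\qquad\phi(x)=\theta x+\arctan(2x/\theta),\qquad\theta\le\phi'\le3\theta.$$

Hence the integral of $|\cos\phi|^{-1/2}$ over any unit interval is bounded by an absolute constant. The stationary density of $X_n$ is at most $Ce^{-x^2/4}$. These two facts give (6.1) with $\gamma=1/8$, and $\lambda(\theta)\ge\log\theta-C$. As $x\to\infty$ we have $r_\theta\to0$ and $1-r_x\to1$, while $r_\theta\not\equiv0$. So every large $\theta$ is chaotic in direction $1$, although the model is analytic and uniformly ergodic.

## 7. Proofs.

**PROOF OF LEMMA 4.1.** The function $\mathbb Ef_n(z)$ is Lipschitz with constant $CK^n$. By (A.2) it lies within $C\rho^n$ of $m(\theta)$. Thus $|m(\theta)-m(\theta')|\le C(\rho^n+K^n|\theta-\theta'|)$ for all $n$, and $m$ is Hölder with some exponent $\alpha_0\le1$.

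Put $\psi(z)=\sum_{n\ge1}(\mathbb Ef_n(z)-m(\theta))$. The $n$th term changes by at most $C\min(\rho^n,K^n|z-z'|^{\alpha_0})$ between $z$ and $z'$. Since $\min(a,b)\le a^{1-t}b^t$, taking $t$ small shows that $\psi$ is Hölder. Set

$$F(z,\varepsilon)=f(z,\varepsilon)-m(\theta)+\psi(\varphi(s,\varepsilon,\theta),\theta)-\psi(z).$$

The Markov property gives $\int F\,dQ=0$. It also shows that (3.1) equals $\sum_{n\le N}(f_n(z)-m(\theta))+\psi(z_N)-\psi(z)$. This is (4.1). □

**PROOF OF LEMMA 4.2.** Let $w=(v,v')\in\mathcal T_e$ be a unit vector. Then $|B_1w|\ge|v'|$ and $(K+1)|B_1w|\ge|D_s\varphi\,v|$. One of $|v|$, $|v'|$ is at least $1/2$, so (C.2) bounds $\mathbb E|B_1w|^{-\gamma}$. Successive conditioning and $\|B_L\|\le K^L$ give the second inequality of the lemma. By uniform integrability, $\mathbb E\log|B_L(z)w|$ is continuous in $(z,w)$.

It therefore suffices to find $L_0$ for which this expectation is positive at $\theta^*$ for all $s$ and $w$. Compactness extends a positive lower bound to nearby parameters, and the Markov property extends it to multiples of $L_0$.

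Suppose instead that for each $L$ the expectation is nonpositive at some pair $(s,w)$. The chain $(s_n,B_nw/|B_nw|)$ is Feller on a compact space. Average its laws over $0\le n<L$, starting from that pair, and let $L\to\infty$ along a subsequence. We obtain an invariant probability under which $\mathbb E\log|B_1w|$ has nonpositive mean. Some ergodic component $\nu$ has the same property, and its $S$-marginal is $\mu_{\theta^*}$. Define

$$W(s)=\Big\{w\in\mathcal T_e:\ \limsup_n n^{-1}\log|B_n(s,\theta^*)w|\le0\ \text{ a.s.}\Big\}.$$

These are subspaces with Borel graph. By Birkhoff's theorem for $\nu$, they are nonzero for $\mu_{\theta^*}$-a.e. $s$. Fubini's theorem, applied to a basis of $W(s)$, gives $B_1W(s)\subset W(s_1)$ a.s. By (C.3), $W(s)\supset\mathbb R^k\times\{0\}$ a.e. Kingman's theorem then gives $\lambda(\theta^*)\le0$, contrary to (C.1). □

**PROOF OF THEOREM 4.3.** We construct nested subintervals of $J$ in successive rounds. Each round pushes the sum of the moments in a chosen direction.

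*Step 1: Subdivision.* Take $h,L_0,U$ from Lemma 4.2. Fix an integer $d\ge2$ with $(\log K)/d\le h/8$. Since all norms on polynomials of degree less than $d$ are equivalent, there is an integer $c_d\ge2$ with the following property. If such a polynomial $P$ satisfies $|P|\le2$ on $[0,1]$, then all its derivatives are bounded there by $c_d-1$. Fix a multiple $L\ge n_0$ of $L_0$ so large that

$$q_1:=c_d\big\lceil(2K^L)^{1/d}\big\rceil\le e^{hL/4}.$$

A curve on an interval is always rescaled affinely to $[0,1]$ before its derivatives are measured. Call it *regular* if its derivatives of orders $1,\dots,d$ are bounded by $\delta$. By the chain rule, the image of a regular curve under $z_L$ has these derivatives bounded by $K^L\delta+C_L\delta^2$. Fix $\delta>0$ so that this is at most $2K^L\delta$. Two facts follow.

(a) For any integer $q_2\ge4K^L$, the image is regular on each of $q_2$ equal parts of the interval.

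(b) If the image has diameter at most $\delta$, it is regular on each of $q_1$ equal parts.

Fact (a) is immediate. For (b), first cut into $\lceil(2K^L)^{1/d}\rceil$ parts. On each part the rescaled curve $x$ has $|x^{(d)}|\le\delta$. Let $P$ be its Taylor polynomial of degree $d-1$ at $0$. Then $x-P$ and its first $d$ derivatives are bounded by $\delta$, and $|P-x(0)|\le2\delta$. So the derivatives of $x$ are bounded by $c_d\delta$, and cutting into $c_d$ further parts proves (b).

*Step 2: Separation.* Write $\Gamma(z,\omega)=M_L(z)$ as a function of a block $\omega\in E^L$ of shocks. It is bounded, is continuous in $z$ uniformly in $\omega$, and has mean zero under $Q^L$. Let $\|\cdot\|_2$ be the norm of $L^2(Q^L)$.

Since $M_n$ is a martingale and $L\ge n_0$, informativeness and compactness give $\kappa>0$ such that

$$\|a\cdot(\Gamma(s,\theta^*,\cdot)-\Gamma(s',\theta^*,\cdot))\|_2\ge3\kappa\qquad\text{if }|a|=1,\ |s-s'|\ge\delta/2.$$

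Choose $\eta>0$ so that $\Gamma$ changes by at most $\kappa$ when $z$ moves by at most $2\eta$. Shrink $U$ to have diameter at most $\min(\eta,\delta/2)$. Fix $q_2\ge4K^L$ with $2K^L\delta/q_2\le\eta$.

Let $x$ be the image under $z_L$ of a regular curve in $S\times U$, defined on an interval $I$. For $I'\subset I$, let $\Gamma_{I'}(\omega)$ be the average of $\Gamma(x(u),\omega)$ over $u\in I'$.

Suppose that $\operatorname{diam}x(I)>\delta$. Then two points of the curve have states at distance at least $\delta/2$. Each of the $q_2$ equal parts of $I$ has an image of diameter at most $\eta$. So the parts $I',I''$ containing the two points satisfy $\|a\cdot(\Gamma_{I'}-\Gamma_{I''})\|_2\ge\kappa$. Summing over all $q_2$ parts,

$$\frac1{q_2}\sum_{I'}\|a\cdot(\Gamma_{I'}-\Gamma_I)\|_2^2\ge\frac{\kappa^2}{2q_2}\qquad\text{for all }|a|=1.\tag{7.1}$$

In the same case, the rescaled curve has speed greater than $\delta$ somewhere, and its second derivative is at most $2K^L\delta$. Hence on one of the $q_2$ parts, rescaled in turn, the speed is everywhere at least $\delta_1:=\delta/(2q_2)$. Call a regular curve with this lower bound on its speed *long*.

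*Step 3: One round.* A round starts from a long curve $x_0:[0,1]\to S\times U$ tangent to $\mathcal T_e$, a unit vector $a\in\mathbb R^p$, and an integer $T$ to be fixed later. Group the shocks into blocks $\omega_1,\omega_2,\dots$ of length $L$, and let $x_i(u)=z_{iL}(x_0(u))$.

Define nested partitions of $[0,1]$, starting from the trivial one. At step $i\ge1$, an interval $I$ of level $i-1$ is *active* if $\operatorname{diam}x_i(I)>\delta$. Cut it into $q_2$ equal parts if it is active, and into $q_1$ equal parts otherwise. Level $i$ depends only on $\omega_1,\dots,\omega_i$. By Step 1, $x_i$ is regular on each interval of level $i$.

Let $I_i(u)$ be the interval of level $i$ containing $u$. Say that step $i$ is active for $u$ if $I_{i-1}(u)$ is active. With averages taken along $x_i$, put

$$g_i(u,\omega)=\beta\,a\cdot\big(\Gamma_{I_i(u)}(\omega)-\Gamma_{I_{i-1}(u)}(\omega)\big),\qquad1\le i\le T,$$

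and $g_i=0$ for other $i$. The constant $\beta>0$ is small enough that $|g_i|\le1/2$, and it will not depend on $T$. Define

$$\Xi(u,\omega_1,\omega_2,\dots)=\prod_{i=1}^T\big(1+g_i(u,\omega_{i+1})\big),\qquad d\tilde{\mathbb P}=\Xi\,du\,d\mathbb P.$$

The function $g_i$ has mean zero in each of its two arguments. For fixed $u$ it integrates to zero against $Q^L$. For fixed $\omega$ it integrates to zero over each interval of level $i-1$, and the earlier factors are constant on those intervals. This has three consequences.

(P1) $\int_0^1\Xi\,du=1$ for every sequence of shocks. So $\tilde{\mathbb P}$ is a probability under which the shocks have their original law.

(P2) Given $\mathcal H_i=\sigma(u,\omega_1,\dots,\omega_i)$, the block $\omega_{i+1}$ has density $1+g_i(u,\cdot)$ with respect to $Q^L$.

(P3) Given $\omega_1,\dots,\omega_i$ and $I_{i-1}(u)$, the point $u$ is uniform on $I_{i-1}(u)$.

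Let $A_i$ be the number of active steps for $u$ among $1,\dots,i$. Let $\xi_i=\log(|x_i'(u)|/|x_{i-1}'(u)|)$, where derivatives are taken in $u$. Regularity gives $|x_i'(u)|\,|I_i(u)|\le\delta$, while $|I_i(u)|\ge q_1^{-i}q_2^{-A_i}$. Therefore

$$\sum_{t=1}^i(\xi_t-\log q_1)\le\log(\delta/\delta_1)+A_i\log q_2.\tag{7.2}$$

By Lemma 4.2 and (P2), $\tilde{\mathbb E}[\xi_t\mid\mathcal H_{t-1}]\ge hL-C\beta$, with $C$ independent of $T$. Fix $\beta$ so that this is at least $3hL/4$. Since $\log q_1\le hL/4$, (7.2) gives

$$\tilde{\mathbb E}A_T\ge\frac{ThL/2-\log(\delta/\delta_1)}{\log q_2}.\tag{7.3}$$

The round ends at the first active step $\sigma>T$. On $\{\sigma>i\}$ we have $A_i\le T$, so the sum in (7.2) is bounded above by a constant depending on $T$. Under $du\,d\mathbb P$, its terms have conditional means at least $3hL/4$ and bounded conditional exponential moments. Chernoff's bound and $\Xi\le2^T$ give $c_0>0$ with

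$$\tilde{\mathbb P}(\sigma>i)\le C_Te^{-c_0i}.\tag{7.4}$$

We now compute the drift. For $1\le i\le T$, (P2), (P3) and (7.1) give

$$\begin{aligned}\tilde{\mathbb E}\,a\cdot\Gamma(x_i(u),\omega_{i+1})&=\tilde{\mathbb E}\int a\cdot\Gamma(x_i(u),\omega)\,g_i(u,\omega)\,Q^L(d\omega)\\&=\beta\,\tilde{\mathbb E}\,\|a\cdot(\Gamma_{I_i(u)}-\Gamma_{I_{i-1}(u)})\|_2^2\\&\ge\frac{\beta\kappa^2}{2q_2}\,\tilde{\mathbb P}(\text{step $i$ is active}).\end{aligned}$$

For $i=0$ and $i>T$, the term $\Gamma(x_i(u),\omega_{i+1})$ has conditional mean zero. Since $\sigma\ge T+1$ is an integrable stopping time, optional stopping and (7.3) yield

$$\tilde{\mathbb E}\,a\cdot M_{\sigma L}(x_0(u))\ge c_1T-C_1.\tag{7.5}$$

Here $c_1>0$ and $C_1$ do not depend on $T$, $a$ or the curve.

By Step 2, $x_\sigma$ is long on one of the $q_2$ parts of $I_{\sigma-1}(u)$. The first such part is the output of the round. The density $\Xi$ involves only the first $T+1\le\sigma$ blocks. So under $\tilde{\mathbb P}$ the shocks after block $\sigma$ are i.i.d. with law $Q$ and independent of $\mathcal H_\sigma$.

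*Step 4: Successive rounds.* Shorten $J$ so that it is regular. It need not be long. Run round $0$ on it with $T=0$. Then (7.4) holds with a constant depending on $J$, and the output is long.

Start each later round from the output of the previous one, using the remaining shocks. In each round, draw $u$ with the density $\Xi$ given the shocks, which is possible by (P1). Let $t_j$ be the time at which round $j$ ends. Let $\mathcal K_j$ be generated by the draws up to round $j$ and the shocks up to time $t_j$. By induction and the end of Step 3, conditionally on $\mathcal K_j$, round $j+1$ has the law $\tilde{\mathbb P}$.

We obtain nested closed segments $J=J^{(0)}\supset J^{(1)}\supset\cdots$, one for each block. Within a round these are the intervals $I_i(u)$ for $i<\sigma$, followed by the output. Each is at most half as long as the preceding one, and $z_{iL}$ is regular on $J^{(i)}$.

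Put $Y_n(z)=n(m_n(z)-y)$. If $z,z'\in J^{(i)}$ and $i'\le i$, their paths are within $K^L\delta\,2^{i'-i}$ of each other at all times in $[i'L,(i'+1)L)$. Summing over time,

$$|Y_n(z)-Y_n(z')|\le C_2:=2LK^L\delta\operatorname{Lip}(f),\qquad z,z'\in J^{(i)},\ n\le(i+1)L.\tag{7.6}$$

Let $Z_j$ be the value of $Y_{t_j}$ at the first endpoint of the output of round $j$. In round $j+1$ use $a=-Z_j/|Z_j|$, or a fixed unit vector if $Z_j=0$.

Compare the two endpoints with the point drawn in round $j+1$, using (7.6). Then (4.1) and (7.5) give

$$\mathbb E[a\cdot(Z_{j+1}-Z_j)\mid\mathcal K_j]\ge c_1T-C_3-L\,\tilde{\mathbb E}\sigma\,\sup_{\theta\in U}|m(\theta)-y|,$$

where $C_3=C_1+2C_2+2\sup|\psi|$ does not depend on $T$. Fix $T$ with $c_1T-C_3\ge2$. By (7.4), choose $c>0$ so that $2cL\tilde{\mathbb E}\sigma\le1$ for every long curve and every $a$. Shrink $U$ so that $|m(\theta)-m(\theta^*)|\le c$ on $U$. For $|y-m(\theta^*)|\le c$, the conditional drift is then at least $1$.

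*Step 5: Conclusion.* Put $\Delta=Z_{j+1}-Z_j$. We have $|\Delta|\le C(t_{j+1}-t_j)$, so by (7.4) it has a uniformly bounded conditional exponential moment. Also

$$|Z_{j+1}|-|Z_j|\le-a\cdot\Delta+\frac{|\Delta|^2}{2|Z_j|}.$$

The left side therefore has conditional mean at most $-1/2$ when $|Z_j|$ exceeds a constant. Its absolute value is at most $|\Delta|$. Using $e^v\le1+v+v^2e^{|v|}$, we find $\zeta>0$ with

$$\mathbb Ee^{\zeta|Z_{j+1}|}\le(1-\zeta/4)\,\mathbb Ee^{\zeta|Z_j|}+C.$$

Since $|Z_0|\le Ct_0$, for small $\zeta$ we get $\sup_j\mathbb Ee^{\zeta|Z_j|}\le C_J$. This bound is uniform in $y$.

Let $z^\infty$ be the common point of the segments $J^{(i)}$. If $N<t_0$, then $|Y_N(z^\infty)|\le Ct_0$. If $t_j\le N<t_{j+1}$, then $j<N$, and by (7.6),

$$|Y_N(z^\infty)|\le|Z_j|+C_2+C(t_{j+1}-t_j).$$

After decreasing $c$ and shrinking $U$ if necessary, a union bound over $j$ gives $\mathbb P(|Y_N(z^\infty)|>x)\le C_JNe^{-cx}$. This proves (4.3). Taking $x=(3/c)\log N$ and applying the Borel–Cantelli lemma proves (4.2). The auxiliary draws are removed by Fubini's theorem. □

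**PROOF OF THEOREM 4.4.** (i) For large $i$, let $J_i=\{s_0\}\times[\theta',\theta'+e/i]$. Almost surely $|\bar y_N-m(\theta^*)|<c$ for large $N$. Condition on the data and apply (4.3) with simulation length $\tau_N$, $y=\bar y_N$ and $x=\tau_N^{1/4}$. By the Borel–Cantelli lemma, almost surely, for each $i$,

$$\min_{J_i}G_N\le\tau_N^{-3/2}\qquad\text{for all large }N.$$

Let $i(N)$ be the largest $i\le N$ for which this inequality holds. Then $i(N)\to\infty$, and a measurable minimizer over $J_{i(N)}$ has the required properties.

If $p=1$, apply (4.2) with $y=m(\theta^*)+c$ and with $y=m(\theta^*)-c$. By the intermediate value theorem, $G_N$ has a zero on each $J_i$ for all large $N$. Choose a zero on the last $J_i$, $i\le N$, that contains one. If there is none, choose a global minimizer.

(ii) The proof of Theorem 4.5, which does not use the present theorem, shows that contracting parameters form a relatively open set. Apply that theorem with $\Theta$ replaced by a small closed ball $U_0$ about $\theta^0$. Then $N\min_{U_0}G_N$ converges in law to $\operatorname{dist}(Z,\operatorname{range}H)^2$. This limit is a.s. positive, because $Z$ is nondegenerate and $p>l$. By (i), $N\min_\Theta G_N\to0$. So with probability tending to one, no minimizer lies in $U_0$. □

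**PROOF OF THEOREM 4.5.** Let $\mathbb E\log\Lambda_n(\theta)<0$. By monotone convergence, the same inequality holds for $\Lambda_n^U=\max_{\theta'\in U}\Lambda_n(\theta')$ on a small closed neighborhood $U$ of $\theta$. As $\Lambda_n^U$ is bounded, $\mathbb E(\Lambda_n^U)^\gamma<1$ for some $\gamma\in(0,1)$. By submultiplicativity and independence, $\mathbb E(\Lambda_t^U)^\gamma$ decays geometrically in $t$.

The chain rule bounds $\|B_t\|$ on $S\times U$ by a constant times a sum of time shifts of $\Lambda_0^U,\dots,\Lambda_t^U$. Cover $\Theta$ by finitely many such neighborhoods, and put $V_t=1+\max_z\|B_t(z)\|$. With Lemma 4.1, we find $\alpha>0$ such that

$$\sup_t\mathbb EV_t^{2\alpha}<\infty,\qquad|F(z_t(z),\varepsilon)-F(z_t(z'),\varepsilon)|\le CV_t^\alpha|z-z'|^\alpha.\tag{7.7}$$

By Markov's inequality and the Borel–Cantelli lemma, $\sum_{t<N}V_t^\alpha\le N^3$ for large $N$, a.s. So $M_N$ is within a constant of its values on a net of mesh $N^{-3/\alpha}$. The net has polynomial size, and Azuma's inequality gives $\max_z|M_N(z)|=o(N)$ a.s.

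Next fix $R$. Let $n^*$ be the largest $n\le N$ with $\sum_{t<n}V_t^{2\alpha}\le RN$. The event $\{n^*\ge n\}$ is determined by the first $n-1$ shocks, and $\mathbb P(n^*<N)\le C/R$. By (7.7) and Hoeffding's lemma, each coordinate of $N^{-1/2}M_{n^*}(z)$ has sub-Gaussian increments for the metric $C\sqrt R\,|z-z'|^\alpha$.

Dudley's inequality [19, Corollary 2.2.8] bounds the expected modulus of continuity of such a process by its entropy integral. Here it gives

$$\mathbb E\max_{|z-z'|\le\eta}N^{-1/2}|M_{n^*}(z)-M_{n^*}(z')|\le C\sqrt R\,\eta^{\alpha/2}.$$

Letting $\eta\to0$ and then $R\to\infty$ shows that $N^{-1/2}M_N$ is asymptotically equicontinuous. It is bounded in probability at each point, and hence uniformly. By (4.1), the same holds for $\sqrt N(m_N-m)$. At $(s_0,\theta^0)$ the averaged conditional covariances converge to $\Sigma$, by Lemma 4.1 and uniform approximation by Lipschitz functions. The martingale central limit theorem then gives the limit $\mathcal N(0,\Sigma)$ at that point.

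Now assume (A.3). Then $|m(\theta)-m(\theta^0)|\ge c'|\theta-\theta^0|$ on $\Theta$ for some $c'>0$. Comparing $G_N(\hat\theta_N)$ with $G_N(\theta^0)$ gives strong consistency, and also $\hat\theta_N-\theta^0=O_{\mathbb P}(N^{-1/2})$. Put $Z_N=\sqrt N(\bar y_N-m_{\tau_N}(s_0,\theta^0))$, so that $Z_N\Rightarrow Z$. By equicontinuity,

$$NG_N(\theta^0+v/\sqrt N)=|Hv-Z_N|^2+o_{\mathbb P}(1),$$

uniformly for bounded $v$. Minimizing this strictly convex quadratic gives both limits. □

**PROOF OF THEOREM 4.6.** By Kingman's theorem, $N^{-1}\log\Lambda_N(\theta)$ converges a.s. to the constant $\inf_NN^{-1}\mathbb E\log\Lambda_N(\theta)$. So $\theta$ is contracting if and only if this constant is negative.

If $\lambda(\theta)<0$, choose $n$ and $\eta>0$ such that

$$g(z,\varepsilon_1,\dots,\varepsilon_n)=\log\big(\eta+\|D_ss_n(z)\|\big)\tag{7.8}$$

has stationary mean $\bar g<0$ at $\theta$. This function is bounded and Lipschitz in $z$. We also use the fact that the $n$-step model, with shock space $E^n$, satisfies (A.1) and (A.2).

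(i) A contracting parameter has $\lambda(\theta)<0$. It is collapsing because $\operatorname{diam}s_N(S,\theta)\le\Lambda_N(\theta)\operatorname{diam}S$.

Conversely, let $\theta$ be collapsing with $\lambda(\theta)<0$. Choose $b>0$ with $\bar g+b\operatorname{Lip}(g)=-2c'<0$. Along the $n$-step chain started at $s$, let $R_j$ be the sum of the first $j$ values of $g+b\operatorname{Lip}(g)$. By Lemma 4.1 and Azuma's inequality, there is $R>0$, independent of $s$, such that the event

$$\{R_j\le R-c'j\text{ for all }j\}$$

has probability at least $1/2$.

Work on this event, and consider the convex set of states within $be^{-R}$ of $s$. Suppose that its images at times $0,n,\dots,(j-1)n$ are within $b$ of the path of $s$. Then $\|D_ss_{jn}\|\le e^{R_j}\le e^{R-c'j}$ on the set, so its image at time $jn$ is also within $b$ of that path. By induction, the derivative bound holds for all $j$.

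With positive probability, an initial string of shocks maps $S$ into a set of diameter less than $be^{-R}$. The later shocks are independent of that string. They realize the above event, for a point $s$ of the image, with conditional probability at least $1/2$. Hence $\lim N^{-1}\log\Lambda_N(\theta)<0$ with positive probability, and $\theta$ is contracting.

(ii) If every $\theta$ is contracting, the same is true of the $j$-step model. Split the average in the uniform law into residue classes modulo $j$, and apply Theorem 4.5 to each class.

Conversely, assume the uniform law. Suppose that some $\theta^*$ is chaotic in direction $0$. Choose bounded, linearly independent $\chi_1,\dots,\chi_k\in L^2(Q)$ with mean zero, and let $f(z,\varepsilon)=\sum_is^{(i)}\chi_i(\varepsilon)$, where $s^{(i)}$ are the coordinates of $s$. Then $m=0$ and $M_1=f$, so $f$ is informative. Theorem 4.3, with $y=c$ and a segment in $S\times\{\theta^*\}$, contradicts the uniform law.

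Thus $\lambda(\theta)<0$ for every $\theta$. Fix $\theta$ and take $g$ from (7.8). Split the first $N$ steps into blocks of length $n$, and average over the $n$ possible offsets. This gives

$$\log\|D_ss_N(z)\|\le C+\frac1n\sum_{t=0}^{N-1}g(z_t,\varepsilon_{t+1},\dots,\varepsilon_{t+n}).$$

Take the maximum over $s$ and apply the uniform law. We obtain $\lim N^{-1}\log\Lambda_N(\theta)\le\bar g/n<0$. □

**PROOF OF PROPOSITION 4.7.** Part (i) follows from (4.1), Azuma's inequality, a union bound over $\Theta_N$, and the Borel–Cantelli lemma.

For (ii), choose $b\in(0,1)$ with $K^b<e^\eta$, and put $n=\lfloor bN\rfloor$. Apply (4.2) with $|y-m(\theta^*)|=c$, on a parameter segment where $|m(\theta)-m(\theta^*)|\le c/4$. Almost surely, some $\theta$ satisfies $|m_n(s_0,\theta)-m(\theta)|\ge c/2$ for all large $n$.

Up to time $n$, the path of the nearest point of $\Theta_N$ stays within $K^ne^{-\eta N}=o(1)$ of the path of $\theta$. So a point $\theta_N\in\Theta_N$ maximizing $|M_n(s_0,\cdot)|$ has $|M_n(s_0,\theta_N)|\ge cn/3$ for large $N$. This point can be chosen as a function of the first $n$ shocks. Azuma's inequality and the Borel–Cantelli lemma then give $M_N(s_0,\theta_N)-M_n(s_0,\theta_N)=o(N)$ a.s. Hence $\liminf\Delta_N\ge cb/3$. □

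**PROOF OF PROPOSITION 6.1.** Condition (A.1) is clear. The laws of $s+\varepsilon_1$, $s\in S$, dominate a common nonzero measure, so Doeblin's theorem gives (A.2). The diameter of $r(S+\varepsilon,\theta)$ tends to zero as $\varepsilon\to+\infty$, so every $\theta$ is collapsing.

Fix $\theta$ and $a\ne0$, and put $w(x)=a\cdot\big(\tilde f(x)+\psi(r(x,\theta),\theta)\big)$. This function is continuous and has a finite limit at $+\infty$. By the proof of Lemma 4.1,

$$a\cdot M_1(s,\theta)=w(s+\varepsilon_1)-a\cdot m(\theta)-a\cdot\psi(s,\theta).$$

Suppose that this variable is a.s. the same for two states $s\ne s'$. Then $w(x+s-s')-w(x)$ is constant. The limit at $+\infty$ forces this constant to be zero, and then forces the periodic function $w$ to be constant. Since $M_1$ has mean zero, $a\cdot\psi(\cdot,\theta)$ is constant on $S$. So $a\cdot\tilde f$ is constant, a contradiction. Thus $f$ is informative with $n_0=1$.

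The density of $s+\varepsilon_1$ is at most $Ce^{-x^2/4}$, so (6.1) gives (C.2). It also shows that $r_x(\cdot,\theta^*)\ne0$ a.e. Condition (C.3) is vacuous for $e=0$.

Let $e\ne0$ and suppose that (C.3) fails. Since $B_1$ is a.s. invertible on $\mathcal T_e$ and preserves $\mathbb R\times\{0\}$, the property $W(s)\supset\mathbb R\times\{0\}$ passes from $s$ to $s_1$. By ergodicity it then fails for a.e. $s$. So $W(s)$ is spanned by $(V(s),e)$ for a Borel function $V$. Invariance says that, at $\theta^*$,

$$V(r(x))=r_x(x)V(s)+e\cdot\nabla_\theta r(x)$$

for $\mu_{\theta^*}$-a.e. $s$ and Lebesgue-a.e. $x$. Comparing two values of $s$ shows that $V$ is a.e. equal to a constant $V_0$. The measure $\mu_{\theta^*}$ is the image under $r$ of a positive density, so $V(r(x))=V_0$ for a.e. $x$. Therefore $e\cdot\nabla_\theta r=V_0(1-r_x)$, which was excluded. □
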